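\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbb E^{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title[Perturbations of the num\'eraire: a short proof]
{A short proof of the quadratic expansion of expected utility
under perturbations of the num\'eraire}
\author{Claude}
\date{Autonomous unpublished manuscript}

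\begin{abstract}
We give a short proof of Mostovyi's second-order expansion of the primal and
dual value functions of optimal investment under a small change of num\'eraire,
in an incomplete semimartingale market and under the original hypotheses.
Linearizing the first-order condition produces one wealth process and one
deflator. The second-order term of their duality gap is a perfect square, which
the linearized condition sets to zero. This yields both expansions, the envelope
theorem, the relations between the coefficients, and the derivatives of the
optimizers.
\end{abstract}

\maketitle

\section{Introduction}

Replication prices do not depend on the unit of account \cite{GEKR}, but expected
utility does. Mostovyi \cite{Mos} determined the effect of a small change of this
unit in a general incomplete market. His main result is a second-order expansion
of the primal and dual value functions, jointly in the initial value and the size
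$\eps$ of the perturbation. It comes with an envelope theorem, identities between
the coefficients, and a first-order expansion of the optimizers. We prove all
four theorems of \cite[Section 3]{Mos} under their original hypotheses.

The proof in \cite{Mos} differentiates the stochastic exponential twice, term by
term over its jumps. It then asks for a line by line adaptation of four abstract
theorems of Mostovyi and S\^irbu \cite{MS19}, which extend the method of Kramkov
and S\^irbu \cite{KS06} to a parameter in which the problem is not concave. That
method has several stages. One expands along fixed bounded directions, optimizes
the resulting one-sided bounds over the directions, and matches the bounds by
conjugacy. The optimizers need a further argument, which in \cite{KS06} rests on
their continuity and on a double limit.

We start from the optimality condition $U'(X_T)=Y_T$ instead. If $\alpha$ and
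$\beta$ are relative corrections to the optimal wealth and to the optimal
deflator, its linearization is
\begin{equation}\label{lin}
\sA(\alpha+\eps F)+\beta-\eps F=0,
\end{equation}
where $\sA$ is the relative risk aversion at the optimum and $F$ describes the
perturbation. An orthogonal decomposition solves this equation. A truncation of
the solution gives one admissible pair, and a single Taylor estimate on the
logarithmic scale evaluates both members of the pair. Up to a positive weight,
the second-order term of their duality gap is the mean square of the left-hand
side of \eqref{lin}, so it vanishes.

All four theorems follow. Both value functions lie inside the gap, which gives
the expansions. The gap also controls the distance to the optimizers, which gives
their derivatives. The identities between the coefficients are read off from the
vanishing square. No optimization follows the passage to the limit, the series
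over the jumps is never differentiated, and neither conjugacy in the perturbed
markets nor continuity of the optimizers is used. We take as known only standard
stochastic calculus and the basic existence and duality theorem, which is already
needed to state the results.

Several ingredients are not ours. Pairs of primal and dual bounds were used for
expansions in \cite{Hen}, and later in \cite{KS06,LMZ,MS19}. The duality gap
serves as a certificate of near optimality in \cite{HKW}. Truncation at a level
that depends on the parameter appears in the strategies of \cite{MS19,Mos} and in
the bounds of \cite{AKS}. The later papers \cite{MS24,MosEnv} treat perturbations
of the price dynamics and of the preferences. We know of no other proof of the
theorems of \cite{Mos}.

Apart from \cite{Mos} and \cite{MS19}, the closest work is \cite{KS06}. From it we
take the change of measure, the two orthogonal spaces of martingales, the density
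of their bounded elements (reproved in Lemma \ref{lem:var}), the linear matching
of the primal and dual increments, and the use of strict concavity to pass from
values to optimizers. For $\eps=0$, relation \eqref{lin} is in
\cite[Lemma 2]{KS06}, and in general it is one of the conclusions of
\cite{MS19,Mos}. Our contribution is to derive everything from it through one gap
estimate. We do not revisit the descriptions in \cite{Mos} in terms of
semimartingale characteristics and risk-tolerance wealth processes.

Section \ref{sec:model} sets up the model and Section \ref{sec:thms} states the
theorems. The admissible pair is built in Section \ref{sec:pair}. All proofs are
in Section \ref{sec:proofs}, and Section \ref{sec:role} records where the
assumptions enter.

\section{Model}\label{sec:model}

\subsection{Parametrized family of markets}
We work on a stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$ with the usual conditions,
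a finite horizon $T$, and trivial $\mathcal F_0$. The returns of a bank account
and of $d$ stocks form a semimartingale $R=(0,\rho^1,\dots,\rho^d)$ with $R_0=0$,
and the prices are $S^0=(1,\mathcal E(\rho^1),\dots,\mathcal E(\rho^d))$. Given
the predictable, $R$-integrable proportions $\theta$ of a portfolio, put
\[
\bar R:=-\theta\cdot R,\qquad L^\eps:=\mathcal E(-\eps\bar R),\qquad
S^\eps:=S^0/L^\eps,\qquad |\eps|<\eps_0,
\]
with $\eps_0$ from Assumption \ref{as:jumps}. As in \cite{Mos}, the num\'eraires
are tradable: $L^\eps-1$ is a stochastic integral with respect to $S^0$. This is
automatic if the stock prices do not vanish.

\subsection{Primal problem}
\begin{as}\label{as:U}
The utility $U:(0,\infty)\to\mathbb R$ is strictly increasing, strictly concave
and of class $C^2$. Its relative risk aversion $A(x):=-xU''(x)/U'(x)$ takes values
in an interval $[c_1,c_2]\subset(0,\infty)$.
\end{as}
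Let $\cX(x,\eps)$ be the set of nonnegative processes $x+H\cdot S^\eps$, and let
\[
u(x,\eps):=\sup_{X\in\cX(x,\eps)}\E[U(X_T)],\qquad x>0.
\]
The expectation is $-\infty$ if $U^-(X_T)$ is not integrable.

\subsection{Dual problem}
Let $V(y):=\sup_{x>0}(U(x)-xy)$ and $B(y):=-yV''(y)/V'(y)$, so that
$-V'=(U')^{-1}$ and $B(U'(x))=1/A(x)$. Both $U$ and $V$ are extended to $0$ by
their limits. Let $\cY(y,\eps)$ be the set of nonnegative supermartingales $Y$
with $Y_0=y$ such that $XY$ is a supermartingale for all $X\in\cX(1,\eps)$, and
let
\[
v(y,\eps):=\inf_{Y\in\cY(y,\eps)}\E[V(Y_T)],\qquad y>0.
\]
The expectation is $+\infty$ if $V^+(Y_T)$ is not integrable. Since
$U(X_T)\le V(Y_T)+X_TY_T$, weak duality holds: for $X\in\cX(x',\eps)$ and
$Y\in\cY(y',\eps)$,
\begin{equation}\label{weak}
\E[U(X_T)]\le u(x',\eps)\le v(y',\eps)+x'y'\le\E[V(Y_T)]+x'y'.
\end{equation}

\subsection{Absence of arbitrage}
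\begin{as}\label{as:NA}
The set $\cY(1,0)$ has a strictly positive element, and $u(x,0)<\infty$ for some
$x>0$.
\end{as}
The first condition is no unbounded profit with bounded risk \cite{KK}. Under
Assumptions \ref{as:U} and \ref{as:NA}, the duality theorem of \cite{KS99}
applies; see \cite[Lemma 3]{KS06} for the conditions on $U$ and \cite{CCFM} for
this form of no arbitrage. It states that $u(\cdot,0)$ and $v(\cdot,0)$ are finite
and differentiable, and that both problems have optimizers with unique terminal
values. Moreover, if $y=u_x(x,0)$, the optimizers $\hX=\hX(x,0)$ and
$\hY=\hY(y,0)$ satisfy
\begin{equation}\label{base}
\hY_T=U'(\hX_T),\qquad \hX\hY\text{ is a martingale},\qquad u(x,0)=v(y,0)+xy.
\end{equation}
From now on $x>0$ and $y=u_x(x,0)$ are fixed, and
\[
\xi:=\hX_T,\qquad \eta:=\hY_T,\qquad \sA:=A(\xi),\qquad
\sB:=B(\eta)=\frac1{\sA},\qquad \frac{d\Q}{d\PP}:=\frac{\xi\eta}{xy}.
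\]
As $\xi\eta>0$, the measure $\Q$ is equivalent to $\PP$, and $\hX$, $\hX_-$ and
$\hY$ are strictly positive. In \cite{Mos}, $\Q$ is called $\mathbb R(x)$ and
$L^\eps$ is called $N^\eps$.

\subsection{Technical assumptions}
\begin{as}\label{as:jumps}
$|\Delta\bar R|\le 1/(2\eps_0)$ for some constant $\eps_0>0$.
\end{as}
\begin{as}\label{as:sigma}
The process $S^{\hX}:=xS^0/\hX$ is sigma-bounded: for some strictly positive
predictable scalar process $h$, the integral $h\cdot S^{\hX}$ exists and is
locally bounded.
\end{as}
\begin{as}\label{as:exp}
With $F:=\bar R_T$, $G:=[\bar R,\bar R]_T$ and $J:=|F|+G$, we have
$\EQ[e^{cJ}]<\infty$ for some $c>0$.
\end{as}
These five assumptions are in force throughout the paper.

\section{Expansion Theorems}\label{sec:thms}

The first-order statement is an envelope theorem.

\begin{thm}\label{thm:1}
There is $\bar\eps>0$ such that $u(\cdot,\eps)$ and $v(\cdot,\eps)$ are finite on
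$(0,\infty)$ whenever $|\eps|<\bar\eps$. The functions $u$ and $v$ are jointly
differentiable at $(x,0)$ and $(y,0)$, respectively, with
\[
\nabla u(x,0)=\begin{pmatrix}y\\ xy\,\EQ[F]\end{pmatrix},\qquad
\nabla v(y,0)=\begin{pmatrix}-x\\ xy\,\EQ[F]\end{pmatrix}.
\]
\end{thm}

\subsection*{Auxiliary optimization problems}
Let $\mathbf H^2_0$ be the space of square-integrable $\Q$-martingales starting
at $0$. We identify it, through terminal values, with the centered elements of
$\mathbf L^2:=\mathbf L^2(\mathcal F_T,\Q)$. Put
\begin{align*}
\cM^2&:=\{M\in\mathbf H^2_0:\ M=H\cdot S^{\hX}\text{ for some }H\},\\
\cN^2&:=\{N\in\mathbf H^2_0:\ MN\text{ is a $\Q$-martingale for all }M\in\cM^2\},
\end{align*}
and consider
\begin{align*}
a_{xx}&:=\min_{M\in\cM^2}\EQ\big[\sA(1+M_T)^2\big],\\
a_{\eps\eps}&:=\min_{M\in\cM^2}\EQ\big[\sA(M_T+xF)^2-2xFM_T-x^2(F^2+G)\big],\\
b_{yy}&:=\min_{N\in\cN^2}\EQ\big[\sB(1+N_T)^2\big],\\
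b_{\eps\eps}&:=\min_{N\in\cN^2}\EQ\big[\sB(N_T-yF)^2+2yFN_T-y^2(F^2-G)\big].
\end{align*}
The two spaces are closed (Lemma \ref{lem:var}), and the weights are bounded away
from $0$ and $\infty$. By the projection theorem, these problems have unique
minimizers, denoted in order by $M^0,M^1,N^0,N^1$. Note that $a_{xx}\ge c_1>0$.
The mixed coefficients are
\begin{align*}
a_{x\eps}&:=\EQ\big[(1+M^0_T)\big(\sA(M^1_T+xF)-xF\big)\big],\\
b_{y\eps}&:=\EQ\big[(1+N^0_T)\big(\sB(N^1_T-yF)+yF\big)\big].
\end{align*}

The main theorem is the following.

\begin{thm}\label{thm:2}
As $(\Delta x,\eps)\to0$ and $(\Delta y,\eps)\to0$, respectively,
\begin{align*}
u(x+\Delta x,\eps)={}&u(x,0)+y\Delta x+\eps xy\,\EQ[F]\\
&-\frac{y}{2x}\big(a_{xx}\Delta x^2+2a_{x\eps}\Delta x\,\eps
+a_{\eps\eps}\eps^2\big)+o(\Delta x^2+\eps^2),\\
v(y+\Delta y,\eps)={}&v(y,0)-x\Delta y+\eps xy\,\EQ[F]\\
&+\frac{x}{2y}\big(b_{yy}\Delta y^2+2b_{y\eps}\Delta y\,\eps
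+b_{\eps\eps}\eps^2\big)+o(\Delta y^2+\eps^2).
\end{align*}
\end{thm}

To relate the primal and dual quantities, write
\begin{gather*}
\Gamma_a:=\begin{pmatrix}a_{xx}&0\\a_{x\eps}&-x/y\end{pmatrix},\qquad
\Gamma_b:=\begin{pmatrix}b_{yy}&0\\b_{y\eps}&-y/x\end{pmatrix},\\
\mathbf m:=\begin{pmatrix}1+M^0_T\\M^1_T+xF\end{pmatrix},\qquad
\mathbf n:=\begin{pmatrix}1+N^0_T\\N^1_T-yF\end{pmatrix}.
\end{gather*}

\begin{thm}\label{thm:3}
We have
\[
\Gamma_a\Gamma_b=I,\qquad
\frac yx a_{\eps\eps}+\frac xy b_{\eps\eps}=a_{x\eps}b_{y\eps},\qquad
\Gamma_a\mathbf n=\sA\mathbf m,\qquad \Gamma_b\mathbf m=\sB\mathbf n.
\]
Each of $\hX,\hX M^0,\hX M^1$, multiplied by any of $\hY,\hY N^0,\hY N^1$, is a
$\PP$-martingale.
\end{thm}

For $|\eps|<\bar\eps$, the $\eps$-market also satisfies Assumption \ref{as:NA},
by Theorem \ref{thm:1} and Lemma \ref{lem:var}(ii). Its optimizers therefore
exist, and the next theorem gives their derivatives.

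\begin{thm}\label{thm:4}
With remainders understood in $\PP$-probability,
\begin{align*}
\hX_T(x+\Delta x,\eps)&=\xi+\frac\xi x\big(\Delta x(1+M^0_T)+\eps(M^1_T+xF)\big)
+o(|\Delta x|+|\eps|),\\
\hY_T(y+\Delta y,\eps)&=\eta+\frac\eta y\big(\Delta y(1+N^0_T)+\eps(N^1_T-yF)\big)
+o(|\Delta y|+|\eps|).
\end{align*}
The same expansions hold for all admissible families that are optimal up to
$o(\Delta x^2+\eps^2)$ and $o(\Delta y^2+\eps^2)$, respectively.
\end{thm}

\section{Construction of a nearly optimal pair}\label{sec:pair}

Let $\cM^\infty$ and $\cN^\infty$ consist of the uniformly bounded elements of
$\cM^2$ and $\cN^2$. By Lemma \ref{lem:var}(iii), each
$K\in\{M^0,M^1,N^0,N^1\}$ has approximations $K^n$ in the same space with
\begin{equation}\label{approx}
|K^n|\le n,\qquad K^n_T\to K_T\ \text{a.s.},\qquad \sup_n|K^n_T|\in\mathbf L^2.
\end{equation}
To obtain them, take a sequence of bounded elements that starts with $0$ and has
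summable $\mathbf L^2$-errors, and repeat each term until the next one is bounded
by the current index. We denote these approximations by $M^{i,n}$ and $N^{i,n}$.

For $(\Delta x,\eps)\ne0$, put
\begin{equation}\label{dy}
r:=|\Delta x|+|\eps|,\qquad n:=\lceil r^{-1/2}\rceil,\qquad
\Delta y:=-\frac yx(a_{xx}\Delta x+a_{x\eps}\eps).
\end{equation}
Since $a_{xx}>0$, the map $(\Delta x,\eps)\mapsto(\Delta y,\eps)$ is a linear
bijection, and $r$ is comparable to $|\Delta y|+|\eps|$. Define
\begin{equation}\label{pair}
\begin{split}
\tX&:=\frac{\hX}{xL^\eps}\big(x+\Delta x(1+M^{0,n})+\eps M^{1,n}\big),\\
\tY&:=\frac{\hY L^\eps}{y}\big(y+\Delta y(1+N^{0,n})+\eps N^{1,n}\big).
\end{split}
\end{equation}

\begin{thm}\label{thm:gap}
For small $r$, we have $\tX\in\cX(x+\Delta x,\eps)$ and
$\tY\in\cY(y+\Delta y,\eps)$, and
\begin{equation}\label{gap}
\E[V(\tY_T)]+(x+\Delta x)(y+\Delta y)-\E[U(\tX_T)]=o(r^2).
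\end{equation}
In particular, by \eqref{weak}, both processes are optimal up to $o(r^2)$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Admissible variations}
This subsection contains known material, proved here for completeness. Besides
the usual rules of stochastic integration, it uses two facts about a
vector-valued local martingale $Z$.
\begin{enumerate}
\item[(a)] If $Z$ is locally bounded, the square-integrable martingales of the
form $H\cdot Z$ make up a closed subspace of $\mathbf H^2_0$. Its orthogonal
complement consists of those $N$ whose product with every element of the subspace
is a martingale. Both spaces are stable under integration of bounded predictable
processes \cite[Chapter IV]{Jac}.
\item[(b)] A nonnegative process $1+H\cdot Z$ is a supermartingale \cite{AS}.
\end{enumerate}
The first lemma is the classical change of num\'eraire; see \cite{GEKR,DS}.

\begin{lem}\label{lem:num}
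Let $D\in\cX(1,0)$ with $D>0$ and $D_->0$. Then $X-X_0$ is a stochastic integral
with respect to $S^0$ if and only if $X/D-X_0$ is one with respect to $S^0/D$.
\end{lem}
\begin{proof}
Call $H$ self-financing for a vector semimartingale $P$ if its value $X=H^\top P$
equals $X_0+H\cdot P$. Then $X_-=H^\top P_-$, and for a scalar semimartingale
$\lambda$,
\[
d(\lambda X)=H^\top\big(\lambda_-\,dP+P_-\,d\lambda+d[\lambda,P]\big)
=H^\top d(\lambda P).
\]
Thus $H$ is self-financing for $\lambda P$. If some self-financing $\pi$ has value
$1$, then every $X=X_0+H\cdot P$ is the value of the self-financing strategy
$H+(X_--H^\top P_-)\pi$. For $S^0$, such a $\pi$ is the bank account. For $S^0/D$,
it is the strategy that generates $D$. Now take $\lambda=1/D$ and $\lambda=D$.
\end{proof}

The next lemma is essentially \cite[Lemma 6]{KS06}, where an equivalent local
martingale measure is assumed to exist.

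\begin{lem}\label{lem:var}
\begin{enumerate}
\item[(i)] $\cM^2$ and $\cN^2$ are closed, and they are orthogonal complements in
$\mathbf H^2_0$.
\item[(ii)] Let $M\in\cM^\infty$ and $N\in\cN^\infty$, and let $p,q$ be constants
with $p+M>0$ and $q+N>0$. Then, for $|\eps|<\eps_0$,
\[
\hX(p+M)/L^\eps\in\cX(px,\eps),\qquad \hY(q+N)L^\eps\in\cY(qy,\eps).
\]
\item[(iii)] $\cM^\infty$ is dense in $\cM^2$, and $\cN^\infty$ is dense in
$\cN^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma \ref{lem:num}, the nonnegative processes $1+H\cdot S^{\hX}$ are
exactly the processes $xX/\hX$ with $X\in\cX(1,0)$. They are
$\Q$-supermartingales, because $X\hY$ is a $\PP$-supermartingale. If an integral
$M=H\cdot S^{\hX}$ is bounded, this applies to $1\pm\delta M$ for small
$\delta>0$, so $M$ is a $\Q$-martingale. Let $Z:=h\cdot S^{\hX}$ be as in
Assumption \ref{as:sigma}, with a localizing sequence $(\tau_k)$ that makes it
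bounded. Then the components of $Z^{\tau_k}$ lie in $\cM^\infty$. As $Z$ and
$S^{\hX}$ have the same stochastic integrals, (a) gives (i).

(ii) The first inclusion is Lemma \ref{lem:num} for $D=\hX/x$ and for $D=L^\eps$.
For the second, let $d\Q'/d\Q:=1+N_T/q$. Since $Z^{\tau_k}N$ is a $\Q$-martingale,
$Z$ is a $\Q'$-local martingale. If $X\in\cX(1,\eps)$, then $xXL^\eps/\hX$ is a
nonnegative process of the form $1+H\cdot Z$, so it is a $\Q'$-supermartingale by
(b). Multiplying by the density process $(q+N)\hX\hY/(qxy)$ of $\Q'$, we see that
$X\hY(q+N)L^\eps$ is a $\PP$-supermartingale. This includes the case $X\equiv1$.

(iii) Decompose a bounded $K\in\mathbf H^2_0$ as $K=M+N$, with
$M=H\cdot Z\in\cM^2$ and $N\in\cN^2$. On the predictable set
$\Sigma_k:=\{|H|\le k\}\cap[\![0,\tau_k]\!]$, the jumps $\Delta M=H^\top\Delta Z$
are bounded, and hence so are $\Delta N=\Delta K-\Delta M$. Therefore
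$1_{\Sigma_k}\cdot M$ and $1_{\Sigma_k}\cdot N$ are locally bounded. By stopping,
they lie in the closures of $\cM^\infty$ and $\cN^\infty$. So do their limits $M$
and $N$. Bounded martingales are dense in $\mathbf H^2_0$, so their projections
are dense in $\cM^2$ and $\cN^2$, and (iii) follows.
\end{proof}

\subsection{The linearized optimality condition}
For $\alpha,\beta\in\mathbf L^2$, let
\begin{align*}
\Phi(\alpha,\eps)&:=\EQ\big[\sA(\alpha+\eps F)^2-2\eps F\alpha-\eps^2(F^2+G)\big],\\
\Psi(\beta,\eps)&:=\EQ\big[\sB(\beta-\eps F)^2+2\eps F\beta-\eps^2(F^2-G)\big].
\end{align*}
From now on, $\Delta y$ is given by \eqref{dy}, and
\begin{equation}\label{ab}
\alpha:=\frac{\Delta x(1+M^0_T)+\eps M^1_T}{x},\qquad
\beta:=\frac{\Delta y(1+N^0_T)+\eps N^1_T}{y}.
\end{equation}
Expanding the squares gives
\begin{equation}\label{forms}
\begin{split}
x^2\Phi(\alpha,\eps)&=a_{xx}\Delta x^2+2a_{x\eps}\Delta x\,\eps+a_{\eps\eps}\eps^2,\\
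y^2\Psi(\beta,\eps)&=b_{yy}\Delta y^2+2b_{y\eps}\Delta y\,\eps+b_{\eps\eps}\eps^2.
\end{split}
\end{equation}

\begin{lem}\label{lem:lin}
For every $(\Delta x,\eps)\in\mathbb R^2$, the pair \eqref{ab} solves
\eqref{lin}, and
\begin{equation}\label{square}
\Phi(\alpha,\eps)+\Psi(\beta,\eps)+\frac{2\Delta x\Delta y}{xy}=0.
\end{equation}
\end{lem}
\begin{proof}
Linear combinations of the first-order conditions for $M^0,M^1$ and for $N^0,N^1$
give
\[
\sA(\alpha+\eps F)-\eps F\perp\cM^2,\qquad \sB(\beta-\eps F)+\eps F\perp\cN^2.
\]
Thus $\beta':=\eps F-\sA(\alpha+\eps F)$ lies in $\mathbb R+\cN^2$, and
\[
\EQ[\beta']=\EQ[\beta'(1+M^0_T)]=-\frac{a_{xx}\Delta x+a_{x\eps}\eps}{x}
=\frac{\Delta y}{y}=\EQ[\beta].
\]
Hence $\beta-\beta'\in\cN^2$. On the other hand,
$\sB(\beta'-\eps F)+\eps F=-\alpha\perp\cN^2$, so $\sB(\beta-\beta')\perp\cN^2$.
It follows that $\EQ[\sB(\beta-\beta')^2]=0$, which is \eqref{lin}. Finally,
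$\EQ[\alpha\beta]=\Delta x\Delta y/(xy)$ by orthogonality, and $\sA\sB=1$. The
left-hand side of \eqref{square} therefore equals
\[
\EQ\Big[\sB\big(\sA(\alpha+\eps F)+\beta-\eps F\big)^2\Big]=0.\qedhere
\]
\end{proof}

\subsection{One Taylor estimate for both problems}
Put $\kappa:=1+c_2+1/c_1$ and $\bar\eps:=\min(1,\eps_0,c/(4\kappa))$. Define
$\tilde\alpha$ and $\tilde\beta$ by \eqref{ab} with $M^{i,n}$ and $N^{i,n}$ in
place of $M^i$ and $N^i$, so that
\[
\tX_T=\xi(1+\tilde\alpha)/L^\eps_T,\qquad \tY_T=\eta(1+\tilde\beta)L^\eps_T.
\]
As $r\to0$, we have $n\to\infty$ and $rn\to0$. By \eqref{approx}, there is
$\Xi\in\mathbf L^2$ such that, for small $r$,
\begin{equation}\label{tilde}
|\tilde\alpha|\le\tfrac12,\qquad |\alpha|+|\tilde\alpha|\le r\Xi,\qquad
\tilde\alpha=\alpha+o(r)\ \text{a.s.},
\end{equation}
and the same holds for $\beta$ and $\tilde\beta$.

\begin{lem}\label{lem:taylor}
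For $|\eps|<\bar\eps$ and every constant $p>0$, the random variables
$U(p\xi/L^\eps_T)$ and $V(p\eta L^\eps_T)$ are $\PP$-integrable. As $r\to0$,
\begin{align}
\E[U(\tX_T)]&=u(x,0)+y\Delta x+\eps xy\,\EQ[F]
-\frac{xy}2\Phi(\alpha,\eps)+o(r^2),\label{EU}\\
\E[V(\tY_T)]&=v(y,0)-x\Delta y+\eps xy\,\EQ[F]
+\frac{xy}2\Psi(\beta,\eps)+o(r^2).\label{EV}
\end{align}
\end{lem}
\begin{proof}
For $|w|\le\frac12$, we have $|\log(1-w)+w+\frac12w^2|\le\frac23|w|^3$. The
Dol\'eans-Dade formula and Assumption \ref{as:jumps} therefore give
$|\log L^\eps_T+\eps F+\frac12\eps^2G|\le|\eps|^3G/(3\eps_0)$. Hence, for
$|\eps|<\bar\eps$,
\begin{equation}\label{L}
\begin{gathered}
\log L^\eps_T=-\eps F-\tfrac12\eps^2G+O(|\eps|^3)\ \text{a.s.},\\
|\log L^\eps_T+\eps F|\le\eps^2J,\qquad |\log L^\eps_T|\le|\eps|J.
\end{gathered}
\end{equation}
Consider the random function
\[
\phi(z):=\frac{U(\xi e^z)-U(\xi)}{\xi\eta},\qquad z\in\mathbb R.
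\]
For random $z$, we have $\E[U(\xi e^z)]=u(x,0)+xy\,\EQ[\phi(z)]$ whenever
$\phi(z)$ is $\Q$-integrable. Moreover, $\phi(0)=0$, $\phi'(0)=1$ and
$\phi''(z)=(1-A(\xi e^z))\phi'(z)$. Since $|1-A|\le\kappa$, we get
$\phi'(z)\le e^{\kappa|z|}$, and thus
\begin{equation}\label{phi}
|\phi(z)|\le e^{2\kappa|z|},\qquad |\phi(z)-z|\le\kappa z^2e^{\kappa|z|}.
\end{equation}
The first bound at $z=\log p-\log L^\eps_T$, together with \eqref{L} and
Assumption \ref{as:exp}, shows that $U(p\xi/L^\eps_T)$ is integrable.

Now take $z:=\log(1+\tilde\alpha)-\log L^\eps_T$, so that $\xi e^z=\tX_T$. By
\eqref{tilde} and \eqref{L}, almost surely,
$z=\tilde\alpha+\eps F+\frac12(\eps^2G-\alpha^2)+o(r^2)$. As $\phi''(0)=1-\sA$,
Taylor's formula gives, almost surely,
\begin{equation}\label{pointwise}
\phi(z)-\tilde\alpha-\eps F
=\tfrac12\big(\eps^2G-\alpha^2+(1-\sA)(\alpha+\eps F)^2\big)+o(r^2).
\end{equation}
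The quadratic term on the right has $\Q$-expectation $-\frac12\Phi(\alpha,\eps)$.
To integrate \eqref{pointwise}, note that
$|z-\tilde\alpha-\eps F|\le\tilde\alpha^2+\eps^2J$ and
$|z|\le\max(4|\tilde\alpha|,2|\eps|J)$. The latter bound yields
\[
z^2e^{\kappa|z|}\le16e^{2\kappa}\tilde\alpha^2+4\eps^2J^2e^{cJ/2}.
\]
By \eqref{phi} and \eqref{tilde}, both the left-hand side of \eqref{pointwise} and
the quadratic term are bounded in absolute value by a constant times
$r^2(\Xi^2+e^{cJ})$. Dominated convergence and $\EQ[\tilde\alpha]=\Delta x/x$ give
\eqref{EU}.

The function $-V$ also satisfies Assumption \ref{as:U}. Its relative risk aversion
is $B$, with $|1-B|\le\kappa$, and $-\eta V'(\eta)=\xi\eta$. Replace
\[
(U,\xi,\sA,\alpha,\tilde\alpha,L^\eps_T,F,G)\quad\text{by}\quad
(-V,\eta,\sB,\beta,\tilde\beta,1/L^\eps_T,-F,-G),
\]
keeping $J$ as it is. This preserves \eqref{tilde} and \eqref{L} and turns $\Phi$
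into $\Psi$. The same argument thus proves the assertions about $V$, because
$\E[V(\eta)]=v(y,0)$ and $\EQ[\tilde\beta]=\Delta y/y$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:gap}, \ref{thm:2} and \ref{thm:1}]
Since $rn\to0$, the two brackets in \eqref{pair} are positive for small $r$, and
Lemma \ref{lem:var}(ii) gives admissibility. By \eqref{EU}, \eqref{EV} and
\eqref{base}, the left-hand side of \eqref{gap} equals
\[
\Delta x\Delta y+\frac{xy}2\big(\Phi(\alpha,\eps)+\Psi(\beta,\eps)\big)+o(r^2),
\]
which is $o(r^2)$ by \eqref{square}. This proves Theorem \ref{thm:gap}.

By \eqref{weak}, it follows that
\[
u(x+\Delta x,\eps)=\E[U(\tX_T)]+o(r^2),\qquad
v(y+\Delta y,\eps)=\E[V(\tY_T)]+o(r^2).
\]
Inserting \eqref{EU}, \eqref{EV} and \eqref{forms}, we obtain Theorem
\ref{thm:2}. The dual expansion holds in every direction because
$(\Delta x,\eps)\mapsto(\Delta y,\eps)$ is a linear bijection.

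The differentiability and the gradients in Theorem \ref{thm:1} are contained in
these expansions. For finiteness, apply \eqref{weak} to $X=x'\hX/(xL^\eps)$ and
$Y=y'\hY L^\eps/y$, with arbitrary $x',y'>0$. Both ends of the chain are finite by
Lemma \ref{lem:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Multiply \eqref{square} by $xy$ and substitute \eqref{forms} and \eqref{dy}. The
coefficients of $\Delta x^2$, $\Delta x\,\eps$ and $\eps^2$ must vanish. They are
\begin{gather*}
\frac yx a_{xx}(a_{xx}b_{yy}-1),\qquad
2a_{xx}\Big(\frac yx a_{x\eps}b_{yy}-b_{y\eps}\Big),\\
\frac yx a_{\eps\eps}+\frac xy b_{\eps\eps}
+a_{x\eps}\Big(\frac yx a_{x\eps}b_{yy}-2b_{y\eps}\Big).
\end{gather*}
This gives the first two identities. In terms of row vectors, \eqref{dy} reads
$(\Delta y,\eps)=-\frac yx(\Delta x,\eps)\Gamma_a$, so \eqref{lin} becomes
$(\Delta x,\eps)(\sA\mathbf m-\Gamma_a\mathbf n)=0$. This is the third identity,
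and multiplication by $\sB\Gamma_b$ gives the fourth. Finally, $M^i$, $N^j$ and
$M^iN^j$ are $\Q$-martingales, and $\hX\hY/(xy)$ is the density process of $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $X\in\cX(x+\Delta x,\eps)$ be optimal up to $o(r^2)$, and put
\[
f(s):=V(\tY_T)+s\tY_T-U(s),\qquad s\ge0.
\]
This random function is nonnegative and convex, it vanishes at $g:=-V'(\tY_T)$,
and $f''=-U''$. By Theorem \ref{thm:gap},
\[
0\le\E[f(X_T)]\le\E[V(\tY_T)]+(x+\Delta x)(y+\Delta y)-\E[U(X_T)]=o(r^2).
\]
Almost surely, $\tY_T=\eta(1+\beta-\eps F)+o(r)$. By \eqref{lin}, therefore,
\[
g=\xi\big(1-\sB(\beta-\eps F)\big)+o(r)=\xi(1+\alpha+\eps F)+o(r).
\]
Let $\mu>0$ be the minimum of $-U''$ on $[\xi/2,2\xi]$. On the event
$\{|g-\xi|\le\xi/4\}$, whose probability tends to $1$, convexity gives
\[
f(X_T)\ge\frac\mu2\,\min\big(|X_T-g|,\ \xi/4\big)^2.
\]
Hence $X_T=g+o(r)$ in probability, which is the first expansion.

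If $Y\in\cY(y+\Delta y,\eps)$ is optimal up to $o(r^2)$, the same argument applies
to $f(s):=V(s)+s\tX_T-U(\tX_T)$. Here $f''=V''>0$ and $\E[f(Y_T)]=o(r^2)$, and $f$
vanishes at
\[
U'(\tX_T)=\eta\big(1-\sA(\alpha+\eps F)\big)+o(r)=\eta(1+\beta-\eps F)+o(r).
\]
This is the second expansion.
\end{proof}

\section{On the role of the assumptions}\label{sec:role}

Sigma-boundedness is used only in Lemma \ref{lem:var}. The bound on the jumps
gives the positivity of $L^\eps$ and $L^\eps_-$ and the estimates \eqref{L}; the
exponential form of the num\'eraires enters nowhere else. The exponential moment
and the bounds on the risk aversion make the quadratic problems well posed and
supply the majorant in Lemma \ref{lem:taylor}. Examples showing that these
hypotheses cannot simply be omitted are given in \cite{KS06} and \cite{Mos}.

\end{document}
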